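\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage{booktabs}
\usepackage{enumitem}
\setlist[itemize]{nosep}
\setlist[enumerate]{nosep}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfpi}{\bm{\pi}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Impartial Rank Aggregation with Polylogarithmic Error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ agents who rank one another, and mechanisms that combine their rankings in such a way that no agent can affect the distribution of its own position. We show that this constraint, impartiality, costs almost nothing in accuracy. There is an impartial randomized mechanism that, with probability at least $1-\delta$, fills every position with an agent whose average input position is within $O(\log^2(n/\delta))$ of that of the agent Borda's rule would put there. Earlier mechanisms have an error of order roughly $n^{2/3}$. The mechanism runs in expected polynomial time, and the guarantee extends to every score on which a single ballot has bounded influence. For $\delta=1/n$ an error of $\Omega(\log n/\log\log n)$ is unavoidable. For $\delta=0$, and so for every deterministic mechanism, the error exceeds $(n-1)/2$.
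\end{abstract}

\section{Introduction}

One of the oldest methods for turning several rankings into one is that of \citet{borda1784}: compute the average position of each candidate, and sort the candidates by these averages. Write a ranking of $n$ candidates as a permutation $\pi$ of $\{0,1,\dots,n-1\}$, with $\pi^{-1}(j)$ the position of candidate~$j$. The Borda score of $j$ is then the mean of $\pi_i^{-1}(j)$ over all voters~$i$, a number between $0$ and $n-1$. The method uses every ballot, treats all voters and candidates alike, and satisfies the \emph{unanimity} axiom of \citet{arrow1963}, by which a candidate whom every voter prefers to another is also placed above that other candidate.

When students grade each other's work, or members of a team assess each other's contributions, the candidates are the voters. Borda's method then rewards a voter for pushing close competitors to the bottom of its ballot. A mechanism is called \emph{impartial} if it removes all such incentives, by making the position of each agent independent of that agent's ballot. For a randomized mechanism the requirement applies to the probability distribution of the position.

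The basic question about impartial mechanisms is how faithful to the ballots they can be. \citet{cembrano2023ranking} approached it axiomatically for deterministic mechanisms. They showed that unanimity cannot be achieved, and that several weaker axioms can. Their mechanisms read one bit of each ballot, or the ballots of only three agents, and are not meant to reflect the views of the group when those views differ. \citet{kahng2018} approached the question quantitatively and gave randomized mechanisms that imitate a given rule. In terms of Borda scores their error is of order $n^{2/3}$, up to logarithmic factors. A single ballot, on the other hand, moves each Borda score by less than one. This leaves a wide gap between the influence that must be taken away from an agent and the accuracy that is lost in doing so.

\paragraph{Our Contribution}

We close this gap up to logarithmic factors. Say that a ranking has error at most $d$ if, for every $p$, the score of the agent it places in position $p$ is within $d$ of the score of the agent that belongs there. Theorem~\ref{thm:main} gives an exactly impartial mechanism whose output has error $O(\log^2(n/\delta))$ with probability at least $1-\delta$. The guarantee holds for every profile, and for all $n$ positions at the same time. In particular, with high probability, the output respects every pairwise comparison on which the agents agree by a margin of more than $O(\log^2 n)$ positions. Unanimity can thus be recovered up to a polylogarithmic margin.

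The theorem is not specific to Borda scores, or to ballots that are rankings. It applies to any score that a single ballot changes by at most one, and it extends to peer review with overlapping sets of authors. For Borda scores we show as Theorem~\ref{thm:time} that the mechanism can be run in expected polynomial time, without any compromise on impartiality.

Both the logarithmic error and the probability of failure are necessary. By Theorem~\ref{thm:lower}, every impartial mechanism has error greater than $d$ with probability at least $(6d)^{-2d}$ on some profile, for $d$ up to a constant fraction of $n$. The optimal error for $\delta=1/n$ therefore lies between $\Omega(\log n/\log\log n)$ and $O(\log^2 n)$. By Theorem~\ref{thm:certainty}, a mechanism that is not allowed to fail has error greater than $(n-1)/2$. Such a mechanism cannot even ensure that the first position goes to a member of a set of agents whom everybody ranks on top, which strengthens the impossibility of unanimity.

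\paragraph{Our Techniques}

By the Birkhoff--von Neumann theorem, an impartial mechanism amounts to a doubly stochastic matrix, depending on the profile, whose $i$th row does not depend on the ballot of agent~$i$. We start from a smoothed version of sorting, which gives a doubly stochastic matrix that changes by a factor close to one when a ballot changes. If each row is computed without the ballot of its agent, the rows are impartial but the columns no longer sum to one.

The main step is an explicit series that repairs the columns. The discrepancy at a position is charged to the agents competing for that position, each of whom computes its share without its own ballot. This leaves a smaller discrepancy, which is charged in the same way. The $r$th correction is a sum of determinants indexed by sequences of $r+1$ distinct agents. The corrections telescope and decay geometrically, regardless of whether a position is contested by two agents or by all of them. After logarithmically many corrections the remainder is small enough to be absorbed by one fixed agent. Polynomial running time is obtained by sampling the terms of the series and removing the sampling bias with a Bernoulli factory.

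For the lower bounds we use another determinant to put signed weights on a set of profiles. The weights sum to one, but by impartiality they cancel on all acceptable choices for the first position.

\paragraph{Related Work}

The study of impartiality began with the division of a fixed amount of money \citep{declippel2008} and the selection of one or more agents \citep{alon2011,holzman2013}; see \citet{olckers2022} for a survey. \citet{fischer2015} determined the best multiplicative guarantee for selecting one agent from approval ballots. \citet{caragiannis2022} obtained a randomized mechanism with additive loss $O(n^{2/3}\log^{1/3}n)$ for the same problem, which corresponds to the first position of our rankings. \citet{cembrano2022deletion} showed that the additive loss of a deterministic mechanism is $n-1$. Our lower bounds rest on a quantitative variant of their impossibility, with a different proof.

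The work closest to ours is that of \citet{kahng2018}. Their mechanisms partition or sample the agents, and apply to any rule that depends only on the fractions of voters preferring one agent to another. Each individual agent receives, with probability $1-\tilde O(n^{-1/3})$, a position the rule would give it after a perturbation of these fractions by $\tilde O(n^{-1/3})$. This covers rules such as Kemeny's, which are not based on scores and to which our result does not apply. \citet{xu2018} studied impartial ranking in conference peer review. They introduced group unanimity, and achieved it when the graph of conflicts of interest can be split into two parts that review each other.

Several of our ingredients have precedents. Insensitivity to a single ballot is the idea behind differential privacy, which \citet{mcsherry2007} used to obtain approximate truthfulness. \citet{nissim2012} made truthfulness exact by mixing with a second mechanism, under an assumption that strict incentives can be imposed. Our smoothing is the standard maximum-entropy relaxation of choosing a given number of items \citep[e.g.,][]{amos2019}, and giving a residual to an agent whose report is ignored is a device of \citet{declippel2008}. The determinants in our series are discrete analogues of the elementary forms of \citet{whitney1957}, and the way they telescope is modeled on the \v{C}ech--de Rham complex \citep{bott1982}; no topology is needed to follow the proofs. \citet{dughmi2021} introduced Bernoulli factories as a way to preserve exact incentive constraints under sampling.

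\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $n\geq 2$ and $[n]=\{0,1,\dots,n-1\}$. We denote by $\calP_n$ the set of permutations of $[n]$, and read $\pi\in\calP_n$ as the ranking that has agent $\pi(p)$ in position $p$, with position $0$ the best. We write $\chi$ for the indicator of a proposition, and $v_{(0)}\leq\dots\leq v_{(n-1)}$ for the entries of $v\in\RR^n$ in sorted order.

Each agent $i\in[n]$ submits a ballot $m_i$ from a finite set $M_i$, and $\bfm=(m_0,\dots,m_{n-1})$ is called a \emph{profile}. An \emph{$n$-ranking mechanism} $f$ maps each profile to a random ranking $f(\bfm)\in\calP_n$. A \emph{score function} $s$ maps each profile to a vector $s(\bfm)\in\RR^n$, where smaller scores are better, and satisfies $\|s(\bfm)-s(\bfm')\|_\infty\leq 1$ whenever $\bfm$ and $\bfm'$ differ in a single ballot. Our main example has $M_i=\calP_n$, in which case we write $\bfpi$ for a profile, and uses the \emph{Borda scores}
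\[
    \beta_j(\bfpi)=\frac1n\sum_{i\in[n]}\pi_i^{-1}(j).
\]
Other examples are the negated number of approvals an agent receives, the negated sum of its grades on a scale from $0$ to $1$, and the largest number of voters who prefer one particular opponent to it. For $d\geq 0$ and $\delta\in[0,1)$, a mechanism $f$ is
\begin{itemize}
    \item \emph{impartial} if for all $i,p\in[n]$, the probability $\PP[f(\bfm)(p)=i]$ does not depend on $m_i$;
    \item \emph{$(d,\delta)$-accurate} for a score function $s$ if for every profile $\bfm$, with $v=s(\bfm)$, the ranking $\pi=f(\bfm)$ satisfies with probability at least $1-\delta$ that
    \[
        |v_{\pi(p)}-v_{(p)}|\leq d\quad\text{for all }p\in[n];
    \]
    \item \emph{$(d,\delta)$-unanimous}, when ballots are rankings, if for every profile $\bfpi$, with probability at least $1-\delta$, the output places $j$ above $j'$ for all pairs such that $\pi_i^{-1}(j)+d<\pi_i^{-1}(j')$ for all $i\in[n]$.
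\end{itemize}

For deterministic mechanisms, impartiality and $(0,0)$-unanimity are the notions of impartiality and unanimity used by \citet{cembrano2023ranking}. Accuracy controls all pairwise comparisons, as the following lemma shows. Its short proof is in Appendix~\ref{app:relation}.

\begin{lemma}\label{lem:relation}
Let $v\in\RR^n$ and $\pi\in\calP_n$ satisfy $|v_{\pi(p)}-v_{(p)}|\leq d$ for all $p\in[n]$. Then $\pi$ places $j$ above $j'$ whenever $v_j+2d<v_{j'}$. In particular, a mechanism that is $(d,\delta)$-accurate for the Borda scores is $(2d,\delta)$-unanimous.
\end{lemma}

\section{Impartiality and Accuracy}
\label{sec:main}

Our main result is that any score function can be followed impartially, up to a polylogarithmic error. We have not optimized the constants.

\begin{theorem}\label{thm:main}
Let $s$ be a score function, $\delta\in(0,1)$, and $k=\max\{10,\lceil\ln(3n^3/\delta)\rceil\}$. Then there exists an $n$-ranking mechanism that is impartial and $(200k^2+2,\delta)$-accurate for $s$.
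\end{theorem}

Fix $s$, $\delta$, and $k$ as in the theorem, and let
\[
    \eps=\frac{1}{100k}\qquad\text{and}\qquad\kappa=3^{-k}.
\]
We first describe a smooth way of sorting. Let $\Phi(z)=1/(1+e^{-z})$, so that $\Phi'=\Phi(1-\Phi)$. For $v\in\RR^n$ and a real number $x\in(0,n)$, let $\tau=\tau(x,v)$ be the unique solution of $\sum_{j}\Phi(\tau-\eps v_j)=x$, and let
\[
    F_j(x,v)=\Phi(\tau-\eps v_j),\qquad
    N(x,v)=\sum_{j\in[n]}\Phi'(\tau-\eps v_j),\qquad
    u_j(x,v)=\frac{\Phi'(\tau-\eps v_j)}{N(x,v)}.
\]
For these and all later functions of $x$, a prime denotes the derivative in $x$. Implicit differentiation gives $\tau'=1/N$, and so
\begin{equation}\label{eq:basic}
    \sum_{j\in[n]}F_j=x,\qquad \sum_{j\in[n]}u_j=1,\qquad F_j'=u_j>0.
\end{equation}
The function $F_j$ extends continuously to $[0,n]$, with $F_j(0,v)=0$ and $F_j(n,v)=1$. One may think of $F_j(x,v)$ as the probability that $j$ is among the first $x$ agents, and of $u(x,v)$ as the distribution of the agent at position~$x$. The matrix $X(v)$ with entries
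\[
    X_{jp}(v)=F_j(p+1,v)-F_j(p,v),\qquad j,p\in[n],
\]
is doubly stochastic by~\eqref{eq:basic}. It puts little weight on inaccurate placements, as we prove in Appendix~\ref{app:smooth}.

\begin{lemma}\label{lem:smooth}
Let $v\in\RR^n$, $j,p\in[n]$, and $t>0$. If $|v_j-v_{(p)}|\geq t$, then $X_{jp}(v)\leq\sqrt n\,e^{-\eps t/2}$.
\end{lemma}

To make this matrix impartial, fix an arbitrary default ballot for each agent. For a profile $\bfm$ and a set $A\subseteq[n]$, let $\bfm^A$ be the profile in which the agents in $A$ are \emph{silenced}, meaning that their ballots are replaced by the defaults. With $\bfm$ and $x$ understood, we write $F^A$, $u^A$, and $N^A$ for the values of $F$, $u$, and $N$ at $(x,s(\bfm^A))$, and omit the superscript when $A=\emptyset$.

A first attempt would place agent $i$ according to $F_i^{\{i\}}$. This is impartial, but $\sum_iF_i^{\{i\}}$ can differ from $x$ by an amount of order $\eps n$. We correct it using the following determinants. For $r\geq 1$, sets $A_0,\dots,A_r\subseteq[n]$, and agents $j_0,\dots,j_r$, let
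\[
    W(A_0,\dots,A_r;\,j_0,\dots,j_r)=\det\begin{pmatrix}
        u^{A_0}_{j_0}&\cdots&u^{A_0}_{j_r}\\
        \vdots&&\vdots\\
        u^{A_{r-1}}_{j_0}&\cdots&u^{A_{r-1}}_{j_r}\\[1ex]
        F^{A_r}_{j_0}-F^{A_{r-1}}_{j_0}&\cdots&F^{A_r}_{j_r}-F^{A_{r-1}}_{j_r}
    \end{pmatrix}.
\]
For $r=0$ let $W(A_0;j_0)=F^{A_0}_{j_0}$. Denote by $\calL_r$ the set of sequences $\ell=(\ell_0,\dots,\ell_r)$ of $r+1$ distinct agents, which is empty if $r\geq n$. Given $\ell\in\calL_r$, let $L_a=\{\ell_0,\dots,\ell_{a-1}\}$ for $0\leq a\leq r+1$, so that $L_0=\emptyset$, and let
\[
    H(\ell)=W(L_1,\dots,L_{r+1};\,\ell),\qquad R(\ell)=W(L_0,\dots,L_r;\,\ell).
\]
We now define the corrected version of $F_i$, and a remainder of order $r$, by
\begin{equation}\label{eq:G}
    G_i=\sum_{r=0}^{k-1}(-1)^r\sum_{\ell\in\calL_r\colon\ell_0=i}H(\ell),
    \qquad\qquad R_r=\sum_{\ell\in\calL_r}R(\ell).
\end{equation}
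Every set that occurs in the definition of $G_i$ contains $i$. Hence $G_i$ does not depend on the ballot of agent~$i$.

The term for $r=0$ is our first attempt $F_i^{\{i\}}$. To see what the next term does, let $n=2$ and $\Delta=F^{\{0,1\}}-F^{\{0\}}$. Then $\Delta_1=-\Delta_0$, and
\[
    G_0=F_0^{\{0\}}-\big(u_0^{\{0\}}\Delta_1-u_1^{\{0\}}\Delta_0\big)=F_0^{\{0\}}+\Delta_0=F_0^{\{0,1\}}.
\]
A contest between two agents is thus decided without either of their ballots. When many agents compete for a position we cannot afford to silence them all, and~\eqref{eq:G} silences at most $k$ of them at a time. The next two lemmas show that this is enough.

\begin{lemma}\label{lem:identity}
For every profile and every $x\in(0,n)$, $\sum_{i\in[n]}G_i=x-R_k$.
\end{lemma}

\begin{lemma}\label{lem:estimates}
For every profile, every $i\in[n]$, and every $x\in(0,n)$,
\[
    0\leq G_i'\leq 2u_i\qquad\text{and}\qquad|R_k'|\leq\kappa.
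\]
Moreover, $G_i$ and $R_k$ extend continuously to $[0,n]$ with $G_i(0)=R_k(0)=R_k(n)=0$ and $G_i(n)=1$.
\end{lemma}

The proofs are given in Appendices~\ref{app:identity} and~\ref{app:estimates}. The first is purely algebraic: a Laplace expansion shows that the terms of order $r$ in~\eqref{eq:G} add up to $R_r-R_{r+1}$. The second uses that consecutive rows $u^{L_a}$ and $u^{L_{a+1}}$ agree up to a factor $1+O(\eps)$. Each additional row of a determinant therefore contributes a factor $O(\eps)$. The column of agent $j$ is bounded in terms of $u_j$, and because these numbers sum to one, summing over all sequences costs nothing.

We can now define the mechanism. Let
\[
    Z_{ip}(\bfm)=G_i(p+1)-G_i(p)\qquad\text{and}\qquad E_p(\bfm)=1-\sum_{i\in[n]}Z_{ip}(\bfm).
\]
By the two lemmas, $Z$ is dominated by $2X$ and is doubly stochastic except for errors $E_p$ of size at most $\kappa$ in its column sums. We silence agent $0$ throughout, add these errors to its row, and mix with the uniform matrix to keep all entries positive:
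\begin{equation}\label{eq:Y}
    Y_{ip}(\bfm)=(1-2n\kappa)\Big(Z_{ip}\big(\bfm^{\{0\}}\big)+\chi(i=0)\,E_p\big(\bfm^{\{0\}}\big)\Big)+2\kappa.
\end{equation}
The mechanism draws a ranking that has agent $i$ in position $p$ with probability $Y_{ip}(\bfm)$. In Appendix~\ref{app:main} we verify that this is possible and complete the proof of Theorem~\ref{thm:main}.

The proof uses only two facts about silencing: $s(\bfm^A)$ does not depend on the ballots of agents in $A$, and it changes by at most one in each coordinate when an element is added to $A$. It therefore also applies when $[n]$ is a set of papers, the ballots are cast by reviewers, and each paper has at most $c$ reviewers among its authors. We then let $\bfm^A$ silence all authors of papers in $A$, and use the scores $s/c$. The resulting mechanism is $(c(200k^2+2),\delta)$-accurate for $s$, and no reviewer can affect the distribution of the position of any of its papers. No assumption on the structure of the authorship graph is needed.

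We do not know whether a guarantee like that of Theorem~\ref{thm:main} can be achieved by a lottery over deterministic impartial mechanisms, or together with monotonicity.

\section{Polynomial Running Time}
\label{sec:time}

The series~\eqref{eq:G} can have $n^{\Theta(k)}$ terms, so evaluating it directly takes quasipolynomial time for $\delta=1/n$. Approximating it is not enough, because the approximation error for agent $i$ could depend on the ballot of~$i$. It is nevertheless possible to sample efficiently with exactly the right probabilities.

\begin{theorem}\label{thm:time}
For the Borda scores, a mechanism with the properties in Theorem~\ref{thm:main} can be implemented in expected time polynomial in $n$ and $1/\delta$.
\end{theorem}

The proof is in Appendix~\ref{app:time}. Drawing the sequences $\ell$ from the distribution $u$ gives a bounded and unbiased estimate of $Y$ whose rows and columns sum to one. The average of polynomially many such estimates is nonnegative except with very small probability. We discard the exceptional outcomes, and compensate for the resulting bias by adding them back, scaled down, with a probability that is scaled up by the same factor.

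\section{Impossibility Results}
\label{sec:impossibilities}

We finally show that Theorem~\ref{thm:main} cannot be improved by much. In this section ballots are rankings, and the \emph{winner} is the agent in the first position of the output. The lower bounds apply already to the winner.

\begin{theorem}\label{thm:lower}
Let $d$ be an integer with $1\leq d\leq n/11$. For every impartial $n$-ranking mechanism there exists a profile $\bfpi$ on which, with probability at least $(6d)^{-2d}$, the Borda score of the winner exceeds $\min_j\beta_j(\bfpi)+d$.
\end{theorem}

A mechanism that is impartial and $(d,1/n)$-accurate for the Borda scores must therefore have $d=\Omega(\log n/\log\log n)$. The exact order remains open. If failure is ruled out altogether, the error jumps to half the range of the scores.

\begin{theorem}\label{thm:certainty}
For every impartial $n$-ranking mechanism there exist a profile $\bfpi$, a set $A\subseteq[n]$, and agents $a\in A$ and $b\notin A$ such that
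\begin{enumerate}[label=(\roman*)]
    \item every agent ranks all members of $A$ above all other agents;
    \item $\beta_b(\bfpi)-\beta_a(\bfpi)>(n-1)/2$; and
    \item $b$ is the winner with positive probability.
\end{enumerate}
\end{theorem}

Properties (i) and (iii) violate group unanimity in the sense of \citet{xu2018}. This axiom requires the output to respect any division into a top and a bottom group on which all ballots agree, and it lies between unanimity and the weak unanimity that \citet{cembrano2023ranking} showed to be attainable.

Both theorems are derived from a statement about functions on a grid. Let $h\geq 2$ and $q\geq 1$ be integers, $T=qh$, and $D=\{0,1,\dots,T\}^h$. For $\bfy\in D$ and $j\in[h]$ with $y_j<T$, we say that the step from $\bfy$ to $\bfy+\bfe_j$, which increases coordinate $j$ by one, \emph{belongs to} the agent $i\in[h]$ with $i\equiv y_j+j+1\pmod h$. The coordinate $y_j$ measures the support for agent $j$, and the agents take turns in increasing it.

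\begin{lemma}\label{lem:grid}
For each $i\in[h]$, let $\varphi_i\colon D\to\RR$ be unchanged by every step that belongs to $i$. Then there exists $\bfy\in D$ with $\max_jy_j=T$ and
\[
    \Big|1-\sum_{i\in[h]\colon y_i>0}\varphi_i(\bfy)\Big|\geq\frac{1}{h!\,(2q+1)^h}.
\]
\end{lemma}

We prove the lemma in Appendix~\ref{app:grid}. In Appendices~\ref{app:lower} and~\ref{app:certainty} we associate a profile with each point of $D$, so that a step belonging to $i$ changes only the ballot of $i$, and take $\varphi_i$ to be the probability that $i$ wins. The lemma then yields a profile in which one agent has full support while an agent with no support can win.

\appendix

\section{Deferred Proofs from Section~\ref{sec:preliminaries}}

\subsection{Proof of Lemma~\ref{lem:relation}}
\label{app:relation}

If $\pi$ has $j'$ in position $p$ and $j$ in a position $p'>p$, then $v_{j'}\leq v_{(p)}+d\leq v_{(p')}+d\leq v_j+2d$. This proves the first statement. For the second, note that if every agent ranks $j$ more than $2d$ positions above $j'$, then $\beta_j+2d<\beta_{j'}$.

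\section{Deferred Proofs from Section~\ref{sec:main}}

\subsection{Proof of Lemma~\ref{lem:smooth}}
\label{app:smooth}

Since $\Phi(z)\leq e^z$ and $1-\Phi(z)\leq e^{-z}$, for all $x\in(0,n)$ and all agents $j$ and $l$ we have
\begin{equation}\label{eq:odds}
    F_j(1-F_l)\leq e^{-\eps(v_j-v_l)}.
\end{equation}

Suppose first that $v_j\geq v_{(p)}+t$. Let $Q$ consist of $p+1$ agents with the smallest values of $v$. Then $j\notin Q$, so $p+1<n$. At $x=p+1$, \eqref{eq:basic} gives $\sum_{l\in Q}(1-F_l)=\sum_{l\notin Q}F_l\geq F_j$. Multiplying by $F_j$ and using~\eqref{eq:odds} yields $F_j^2\leq ne^{-\eps t}$. The claim follows because $X_{jp}\leq F_j(p+1,v)$.

Suppose next that $v_j\leq v_{(p)}-t$. Let $Q$ consist of $n-p$ agents with the largest values of $v$. Then $j\notin Q$, so $p>0$. At $x=p$ we have $\sum_{l\in Q}F_l=\sum_{l\notin Q}(1-F_l)\geq 1-F_j$. Multiplying by $1-F_j$ and using~\eqref{eq:odds} with $j$ and $l$ exchanged yields $(1-F_j)^2\leq ne^{-\eps t}$. The claim follows because $X_{jp}\leq 1-F_j(p,v)$.

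\subsection{Proof of Lemma~\ref{lem:identity}}
\label{app:identity}

We first show that for $r\geq 0$, sets $A_0,\dots,A_{r+1}$, and agents $j_0,\dots,j_r$,
\begin{equation}\label{eq:laplace}
    \sum_{j\in[n]}W(A_0,\dots,A_{r+1};\,j,j_0,\dots,j_r)=\sum_{a=0}^{r+1}(-1)^aW_a,
\end{equation}
where $W_a=W(A_0,\dots,A_{a-1},A_{a+1},\dots,A_{r+1};\,j_0,\dots,j_r)$.

The matrices on the left differ only in their first column. By~\eqref{eq:basic}, these columns add up to $(1,\dots,1,0)^\top$. Expanding along this column, the left side equals $\sum_{a=0}^r(-1)^aK_a$, where $K_a$ is the determinant with columns $j_0,\dots,j_r$ and with rows
\[
    u^{A_0},\ \dots,\ u^{A_r},\ F^{A_{r+1}}-F^{A_r},
\]
from which $u^{A_a}$ has been removed. For $a<r$ we have $K_a=W_a$ by definition. We also have $K_r=W_r-W_{r+1}$. For $r=0$ this is immediate, and for $r\geq 1$ it follows by writing the last row as $(F^{A_{r+1}}-F^{A_{r-1}})-(F^{A_r}-F^{A_{r-1}})$. This proves~\eqref{eq:laplace}.

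Now apply~\eqref{eq:laplace} with the sets $L_0,\dots,L_{r+1}$ and the agents $\ell_0,\dots,\ell_r$ of a sequence $\ell\in\calL_r$, and sum over all such sequences.

On the left, a term in which $j$ occurs in $\ell$ has two equal columns and vanishes. In any other term, moving the first column to the end gives $(-1)^{r+1}R(\ell_0,\dots,\ell_r,j)$. The left side therefore sums to $(-1)^{r+1}R_{r+1}$.

On the right, $W_0=H(\ell)$ and $W_{r+1}=R(\ell)$. For $1\leq a\leq r$, exchanging $\ell_{a-1}$ and $\ell_a$ leaves all sets other than $L_a$ unchanged, and $L_a$ does not occur in $W_a$. The exchange swaps two columns, so it changes the sign of $W_a$. These terms therefore cancel in pairs.

We obtain $(-1)^{r+1}R_{r+1}=\sum_{\ell\in\calL_r}H(\ell)+(-1)^{r+1}R_r$, that is,
\[
    (-1)^r\sum_{\ell\in\calL_r}H(\ell)=R_r-R_{r+1}.
\]
Summing over $r=0,\dots,k-1$ gives $\sum_iG_i=R_0-R_k$. Finally, $R_0=\sum_jF_j=x$.

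\subsection{Proof of Lemma~\ref{lem:estimates}}
\label{app:estimates}

Fix a profile and $x\in(0,n)$. Let $\eta=5\eps=1/(20k)$, and note that $\eta\leq 1/200$.

We begin with the effect of silencing. Let $v,\tilde v\in\RR^n$ with $\|v-\tilde v\|_\infty\leq t$. Since $\Phi$ is increasing, $\sum_j\Phi(\tau(x,v)+\eps t-\eps\tilde v_j)\geq x$, so $\tau(x,\tilde v)\leq\tau(x,v)+\eps t$. The same holds with $v$ and $\tilde v$ exchanged. The argument $z_j=\tau-\eps v_j$ of $\Phi$ therefore changes by at most $2\eps t$ when $v$ is replaced by $\tilde v$. The derivative of $\ln\Phi'$ is $1-2\Phi$, which lies in $[-1,1]$. Hence $\Phi'(z_j)$ and $N$ change by a factor of at most $e^{2\eps t}$, and $u_j$ changes by a factor of at most $e^{4\eps t}$.

Because $s$ is a score function and $\eps k=1/100$, every set $A$ with $|A|\leq k$ satisfies
\begin{equation}\label{eq:ratio}
    0.96\,u_j\leq u_j^A\leq 1.05\,u_j\qquad\text{and}\qquad N^A\geq e^{-0.02}N.
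\end{equation}
If $B$ is obtained from $A$ by adding one agent and $|B|\leq k$, then
\begin{equation}\label{eq:diff}
    |u_j^B-u_j^A|\leq(e^{4\eps}-1)\,u_j^A\leq\eta u_j
    \qquad\text{and}\qquad
    |F_j^B-F_j^A|\leq 2\eps e^{0.02}Nu_j\leq\eta Nu_j.
\end{equation}
The second bound is the mean value theorem. The two arguments of $\Phi$ are within $2\eps$ of each other, both are within $2\eps k$ of the argument $z_j$ for the original profile, and $\Phi'(z_j)=Nu_j$.

We also need the derivative of $u_j$. From $\tau'=1/N$ and $\Phi''=(1-2\Phi)\Phi'$, the derivative of $\Phi'(z_j)$ in $x$ is $(1-2F_j)u_j$. The quotient rule gives
\[
    u_j'=\frac{2u_j}{N}\Big(\sum_{l\in[n]}u_lF_l-F_j\Big).
\]
The term in parentheses lies in $[-1,1]$, and the same formula holds for every silenced profile. By~\eqref{eq:ratio}, for $|A|\leq k$,
\begin{equation}\label{eq:deriv}
    |(u_j^A)'|\leq\frac{2u_j^A}{N^A}\leq\frac{2.5\,u_j}{N}.
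\end{equation}

Now let $1\leq r\leq k$, and consider $W=W(A_0,\dots,A_r;\,j_0,\dots,j_r)$, where each set is obtained from the previous one by adding one agent and $|A_r|\leq k$. Subtracting consecutive rows, we can write $W$ as the determinant with the rows listed below. By~\eqref{eq:basic} and~\eqref{eq:ratio}--\eqref{eq:deriv}, the entry in the column of agent $j$ and its derivative are bounded in absolute value as shown.
\begin{center}
\begin{tabular}{lcc}
\toprule
row & entry & derivative\\
\midrule
$u^{A_0}$ & $2u_j$ & $2.5\,u_j/N$\\
$u^{A_a}-u^{A_{a-1}}$ for $1\leq a\leq r-1$ & $\eta u_j$ & $5u_j/N$\\
$F^{A_r}-F^{A_{r-1}}$ & $\eta Nu_j$ & $\eta u_j$\\
\bottomrule
\end{tabular}
\end{center}
The Leibniz formula has $(r+1)!$ terms, so
\begin{equation}\label{eq:W}
    |W|\leq 2(r+1)!\,\eta^rN\prod_{a=0}^ru_{j_a}.
\end{equation}
The derivative $W'$ is the sum of the $r+1$ determinants in which one row is differentiated. The factors $N$ and $1/N$ cancel in each of them. The first row contributes $2.5\eta^r$, each middle row $10\eta^{r-1}$, and the last row $2\eta^r$. Hence
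\begin{equation}\label{eq:Wprime}
    |W'|\leq c_r\prod_{a=0}^ru_{j_a},\qquad\text{where}\quad c_r=(r+1)!\,\big(4.5\,\eta^r+10(r-1)\eta^{r-1}\big).
\end{equation}

We have $c_1=9\eta$. For $r\geq 2$ we have $c_r\leq\bar c_r=10r(r+1)!\,\eta^{r-1}$, where $\bar c_2=120\eta$. For $2\leq r<k$,
\[
    \frac{\bar c_{r+1}}{\bar c_r}=\frac{r+1}{r}(r+2)\eta\leq\frac32\cdot\frac{k+1}{20k}\leq\frac1{10}.
\]
Since $k\geq 10$, it follows that
\begin{equation}\label{eq:c}
    \sum_{r=1}^kc_r\leq 9\eta+\frac{10}{9}\cdot120\eta\leq 0.72
    \qquad\text{and}\qquad
    c_k\leq 60\cdot10^{-k}\leq\kappa.
\end{equation}

The bound~\eqref{eq:Wprime} applies to $H(\ell)$ for $\ell\in\calL_r$ with $1\leq r\leq k-1$, and to $R(\ell)$ for $\ell\in\calL_k$. As the entries of $u$ sum to one, the products $\prod_{a=0}^r u_{\ell_a}$ sum to at most $u_i$ over all $\ell\in\calL_r$ with $\ell_0=i$, and to at most $1$ over all $\ell\in\calL_r$. The term for $r=0$ in $G_i$ has derivative $u_i^{\{i\}}$. We conclude that
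\[
    \big|G_i'-u_i^{\{i\}}\big|\leq 0.72\,u_i\qquad\text{and}\qquad|R_k'|\leq\kappa.
\]
Together with~\eqref{eq:ratio} this gives $0\leq G_i'\leq 2u_i$.

It remains to consider the endpoints. As $x\to0$ every $F_j^A$ tends to $0$, and as $x\to n$ every $F_j^A$ tends to $1$. In both cases the last row of each determinant $W$ with $r\geq 1$ tends to zero, while the other entries stay in $[0,1]$. Thus $R_k$ tends to $0$, and $G_i$ has the same limits as $F_i^{\{i\}}$.

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}

Let $\bfm$ be any profile. Integrating the first bound of Lemma~\ref{lem:estimates} over $[p,p+1]$ gives
\[
    0\leq Z_{ip}(\bfm)\leq 2X_{ip}(s(\bfm)).
\]
Each row of $Z(\bfm)$ sums to $G_i(n)-G_i(0)=1$, and hence $\sum_pE_p(\bfm)=0$. By Lemma~\ref{lem:identity} and continuity, $E_p(\bfm)=R_k(p+1)-R_k(p)$, so $|E_p(\bfm)|\leq\kappa$ by Lemma~\ref{lem:estimates}.

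We apply these facts to the profile $\bfm^{\{0\}}$. The matrix with entries $Z_{ip}+\chi(i=0)E_p$ has all row and column sums equal to one, and so does the matrix $Y$ defined in~\eqref{eq:Y}. The choice of $k$ ensures that $2n\kappa<1$. With $\tilde v=s(\bfm^{\{0\}})$ we therefore have
\begin{equation}\label{eq:Ybounds}
    \kappa\leq Y_{ip}(\bfm)\leq 2X_{ip}(\tilde v)+3\kappa.
\end{equation}
In particular $Y(\bfm)$ is doubly stochastic. By the Birkhoff--von Neumann theorem it is a convex combination of permutation matrices, so there is a random ranking $f(\bfm)$ with $\PP[f(\bfm)(p)=i]=Y_{ip}(\bfm)$ for all $i$ and $p$. We show that every mechanism with these probabilities has the required properties.

No entry of $Y(\bfm)$ depends on $m_0$. For $i\neq 0$, row $i$ of $Y(\bfm)$ is determined by $G_i$, which does not depend on $m_i$. Thus $f$ is impartial.

For accuracy let $v=s(\bfm)$, and call a pair $(j,p)$ \emph{bad} if $|v_j-v_{(p)}|>200k^2+2$. Since $\|v-\tilde v\|_\infty\leq 1$, we also have $|v_{(p)}-\tilde v_{(p)}|\leq 1$ for all $p$. A bad pair thus satisfies $|\tilde v_j-\tilde v_{(p)}|\geq 200k^2=2k/\eps$, and Lemma~\ref{lem:smooth} gives $X_{jp}(\tilde v)\leq\sqrt n\,e^{-k}$. By~\eqref{eq:Ybounds} and a union bound, the probability that $f(\bfm)(p)=j$ for some bad pair $(j,p)$ is at most
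\[
    n^2\big(2\sqrt n\,e^{-k}+3\kappa\big)\leq\big(2n^{5/2}+3n^2\big)e^{-k}\leq 3n^3e^{-k}\leq\delta.
\]

\section{Deferred Proofs from Section~\ref{sec:time}}

\subsection{Proof of Theorem~\ref{thm:time}}
\label{app:time}

We use the following result of \citet{huber2016}. Let $C>1$ be known, and suppose that we can flip a coin whose probability of heads $\zeta$ is unknown but at most $1/(2C)$. Then there is an algorithm that simulates a coin with probability of heads exactly $C\zeta$. It uses at most $19C$ flips in expectation, and a constant number of arithmetic operations and elementary random draws per flip.

By Appendix~\ref{app:main} it suffices to produce a random doubly stochastic matrix with rational entries and expectation $Y$. A Birkhoff--von Neumann decomposition of such a matrix can be computed in polynomial time, and a ranking drawn from it has the probabilities given by $Y$. Below, polynomial means polynomial in $n$ and $1/\delta$; note that $1/\kappa$ is polynomial. All quantities refer to the profile in which agent $0$ has been silenced.

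We first construct an unbiased estimate of $Y$. Fix $i\in[n]$ and an integer $x$ with $1\leq x\leq n-1$. For each $r=1,\dots,k-1$, set $\ell_0=i$ and draw $\ell_1,\dots,\ell_r$ independently from the distribution $u$. Let $\xi_r=H(\ell)/\prod_{a=1}^ru_{\ell_a}$ if the entries of $\ell$ are distinct, and $\xi_r=0$ otherwise. By~\eqref{eq:G},
\[
    F_i^{\{i\}}+\sum_{r=1}^{k-1}(-1)^r\xi_r
\]
has expectation $G_i(x)$. Since $Nu_i\leq 1/4$, \eqref{eq:W} gives $|\xi_r|\leq c_r$, so by~\eqref{eq:c} this random variable lies in $[-1,2]$. Round it randomly to an adjacent integer, preserving its expectation, and call the result $\hat G_i(x)$.

Let $\hat G_i(0)=0$ and $\hat G_i(n)=1$, and define $\hat Z$, $\hat E$, and $\hat Y$ from $\hat G$ as $Z$, $E$, and $Y$ were defined from $G$. Then $\EE[\hat Y]=Y$, all rows and columns of $\hat Y$ sum to one, and its entries are rational numbers in $[-3n,3n]$.

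The matrix $\hat Y$ can be sampled exactly in expected polynomial time. Irrational numbers enter only when we draw from $u$ and when we round. Both can be done by comparing a uniform random number, generated bit by bit, with at most $n$ thresholds. Borda scores lie in $[0,n]$, so for $1\leq x\leq n-1$ we have $|\tau|\leq n+\ln n$, and $N$ and all $u_j$ are at least $e^{-O(n)}$. The thresholds can therefore be computed to $t$ bits in time polynomial in $n$, $k$, and $t$, by finding the values of $\tau$ through bisection. More than $t$ bits are needed with probability $O(n2^{-t})$.

We now deal with negative entries. Let $C=8n/\kappa$, and let $V$ be the average of $K$ independent copies of $\hat Y$. Call $V$ \emph{exceptional} if one of its entries is smaller than $\kappa/2$, and let $\zeta$ be the probability of this event. All entries of $Y$ are at least $\kappa$ by~\eqref{eq:Ybounds}, so Hoeffding's inequality gives
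\[
    \zeta\leq n^2\exp\big(-K\kappa^2/(72n^2)\big).
\]
We choose a polynomial $K$ for which this is at most $1/(2C)$. Let $U$ be the matrix with all entries equal to $1/n$. The algorithm performs the following steps, using independent samples of $V$.
\begin{enumerate}[label=(\arabic*)]
    \item Sample $V$. Let $V_0=U$ if it is exceptional, and $V_0=V$ otherwise.
    \item Flip a coin with probability of heads $C\zeta$, using the algorithm of \citeauthor{huber2016}. On tails, return $V_0$.
    \item On heads, sample $V$ repeatedly until an exceptional matrix $V_1$ appears, and return $V_0+(V_1-U)/C$.
\end{enumerate}
The entries of $V_0$ are at least $\kappa/2$, and those of $(V_1-U)/C$ are at most $4n/C=\kappa/2$ in absolute value. The rows and columns of $V_1-U$ sum to zero. The returned matrix is therefore doubly stochastic. Its expectation is
\[
    \EE[V_0]+\EE\big[(V-U)\,\chi(V\text{ is exceptional})\big]=\EE[V]=Y.
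\]
Step~(2) uses at most $19C$ samples in expectation. Step~(3) is reached with probability $C\zeta$ and then uses $1/\zeta$ samples in expectation, so it contributes at most $C$ samples. The expected running time is thus polynomial.

\section{Deferred Proofs from Section~\ref{sec:impossibilities}}

\subsection{Proof of Lemma~\ref{lem:grid}}
\label{app:grid}

All congruences are modulo $h$. For $i,j\in[h]$ and $t\in\{0,\dots,T\}$, let
\[
    \lambda_{ij}(t)=\chi(i=j,\ t=0)+\chi(t\geq1,\ t+j\equiv i)-\chi(t<T,\ t+j+1\equiv i).
\]
Then $\sum_{i}\lambda_{ij}(t)=\chi(t=T)$ and $\sum_t|\lambda_{ij}(t)|\leq 2q+1$. For every function $g$ on $\{0,\dots,T\}$,
\begin{equation}\label{eq:lambda}
    \sum_{t=0}^T\lambda_{ij}(t)g(t)=\chi(i=j)\,g(0)+\sum_{t<T\colon t+j+1\equiv i}\big(g(t+1)-g(t)\big).
\end{equation}

For $\bfy\in D$ let $w(\bfy)=\det\big(\lambda_{ij}(y_j)\big)_{i,j\in[h]}$. If $\max_jy_j<T$, the rows of this matrix add up to zero and $w(\bfy)=0$. By the Leibniz formula, $\sum_{\bfy}|w(\bfy)|\leq h!\,(2q+1)^h$. By multilinearity in the columns and~\eqref{eq:lambda} with $g=1$, the sum $\sum_{\bfy}w(\bfy)$ is the determinant of the identity matrix and thus equal to $1$.

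Let $\psi_i(\bfy)=\chi(y_i>0)\varphi_i(\bfy)$. A step that takes $y_i$ from $0$ to $1$ belongs to the agent congruent to $i+1$, who is different from $i$. Hence $\psi_i$ is also unchanged by every step that belongs to $i$.

We claim that $\sum_{\bfy}w(\bfy)\psi_i(\bfy)=0$. Expand $w(\bfy)$ by the Leibniz formula, and consider a term that takes the entry $\lambda_{ij}(y_j)$ from row $i$. No other factor of this term depends on $y_j$. Fix all other coordinates, and sum over $y_j$ using~\eqref{eq:lambda} with $g$ the restriction of $\psi_i$. The differences in~\eqref{eq:lambda} are taken along steps that belong to $i$, so they vanish. If $j=i$ then also $g(0)=0$. This proves the claim.

It follows that $\sum_{\bfy}w(\bfy)\big(1-\sum_i\psi_i(\bfy)\big)=1$. Some $\bfy$ with $w(\bfy)\neq0$ therefore satisfies $|1-\sum_i\psi_i(\bfy)|\geq 1/(h!\,(2q+1)^h)$, and this $\bfy$ has $\max_jy_j=T$.

\subsection{Proof of Theorem~\ref{thm:lower}}
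\label{app:lower}

We use two conventions here and in the next proof. For $\bfy\in D$ and $i,j\in[h]$, the \emph{grade} that $i$ gives to $j$ is
\[
    g_{ij}(\bfy)=\big|\{t\in\{0,\dots,y_j-1\}\colon t+j+1\equiv i\pmod h\}\big|.
\]
It equals $\lfloor y_j/h\rfloor$ or $\lceil y_j/h\rceil$, and a step that belongs to $i$ changes only a grade given by $i$. Ballots will consist of blocks, and within each block an agent with even index lists the agents in increasing order of index, and an agent with odd index in decreasing order.

Let $h=2d$ and $q=1$, so that grades are $0$ or $1$. Call the agents in $[h]$ \emph{active} and the others \emph{passive}. We define a profile $\bfpi(\bfy)$ for each $\bfy\in D$. An active agent $i$ first ranks the active agents $j$ with $g_{ij}(\bfy)=1$, then the passive agents, and then the remaining active agents. A passive agent first ranks all active agents and then all passive agents.

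Given an impartial mechanism, let $\varphi_i(\bfy)$ be the probability that the active agent $i$ wins on $\bfpi(\bfy)$. By impartiality, $\varphi_i$ is unchanged by steps that belong to $i$. Lemma~\ref{lem:grid} yields $\bfy$ and an active agent $a$ with $y_a=T$ such that, with probability at least $1/(h!\,3^h)\geq(6d)^{-2d}$, the winner $b$ is passive or satisfies $y_b=0$. We show that $\beta_b>\beta_a+d$ in both cases.

Suppose that $b$ is active and $y_b=0$. Each active agent ranks $a$ at least $n-h+1$ positions above $b$. The contributions of the passive agents to $\beta_b-\beta_a$ cancel in pairs of opposite parity, except for at most one agent, who ranks $b$ at most $h-1$ positions above $a$. Since $h\leq n/2$,
\[
    \beta_b-\beta_a\geq\frac{h(n-h+1)-(h-1)}{n}>\frac{h(n-h)}{n}\geq d.
\]

Suppose that $b$ is passive. Every agent has $a$ in one of its first $h$ positions, so $\beta_a\leq 2d-1$. Two agents of opposite parity list the passive agents in opposite orders, so the positions they give to $b$ sum to at least $n-h-1$. There are $\lfloor n/2\rfloor\geq n/3$ disjoint such pairs, and $n\geq 11d$. Hence $\beta_b\geq(9d-1)/3>3d-1\geq\beta_a+d$.

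\subsection{Proof of Theorem~\ref{thm:certainty}}
\label{app:certainty}

Let $h=n$ and $q=2(n-1)$, so that $T=2n(n-1)$. In the profile $\bfpi(\bfy)$, agent $i$ ranks all agents $j$ in decreasing order of $g_{ij}(\bfy)$, where agents with equal grades form a block. Let $\varphi_i(\bfy)$ be the probability that $i$ wins on $\bfpi(\bfy)$. By Lemma~\ref{lem:grid} there exist $\bfy$ and agents $a$ and $b$ with $y_a=T$, $y_b=0$, and $\varphi_b(\bfy)>0$. This is property~(iii).

The coordinates of $\bfy$ range from $0$ to $T$, so in sorted order two consecutive ones differ by at least $T/(n-1)=2n$. Let $A$ be the set of agents above this gap. Then $a\in A$ and $b\notin A$. For $j\in A$, $j'\notin A$, and any agent $i$,
\[
    g_{ij}(\bfy)\geq\lfloor y_j/n\rfloor\geq\lfloor y_{j'}/n\rfloor+2>g_{ij'}(\bfy).
\]
This is property~(i).

Every agent gives $a$ the highest grade $q\geq 2$ and $b$ the lowest grade $0$. Consider $j\notin\{a,b\}$. The grades that $j$ receives differ by at most one, so either none of them is $0$ or none of them is $q$. In the first case $j$ is above $b$ on every ballot, and below $a$ on the at least $\lfloor n/2\rfloor$ ballots whose order within blocks favors $a$ over $j$. In the second case $j$ is below $a$ on every ballot, and above $b$ on at least $\lfloor n/2\rfloor$ ballots for the same reason. Either way $j$ lies strictly between $a$ and $b$ on at least $(n-1)/2$ ballots. Therefore
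\[
    \beta_b-\beta_a\geq 1+\frac{(n-2)(n-1)}{2n}=\frac{n-1}{2}+\frac1n,
\]
which gives property~(ii).

\end{document}
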